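\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\supp}{\mathop{\mathrm{supp}}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Asymptotic stability of the dipole for the porous medium equation
in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns sign-changing solutions of zero mass to the porous
medium equation in $\R^n$. For every exponent $m>1$ and every dimension
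$n\ge2$, we prove that the self-similar dipole is asymptotically stable
under compactly supported perturbations of zero mass, with no symmetry
assumption, and we find the optimal rate of convergence. The basin of
attraction of the dipoles is open. It contains all data with nonzero first
moment, however large, whose sign is reversed by an isometry, and all pairs
of well separated clouds of opposite masses. The proof is carried out on the
antiderivative of the solution. Its main ingredient is an identity showing
that the axial flux of the dipole is a supersolution of the linearized
equation. No regularity of the free boundary is needed.
\end{abstract}

\section{Introduction}\label{sec1}

Our subject is the porous medium equation with changing sign,
\begin{equation}\label{pme}
  \partial_t u \,=\, \Delta\phi(u)\,,\qquad \phi(u)=|u|^{m-1}u\,,
  \qquad x\in\R^n\,,\quad t>0\,,
\end{equation}
where $m>1$ and $n\ge2$. The long-time behavior of an integrable solution
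with nonzero mass is given by the Barenblatt solution of the same mass
\cite{FK,KV,Va}. We ask what happens when the mass vanishes.

In linear and semilinear problems, the decay of the zero-mean part of a
solution is what determines the rate of approach to self-similarity. Gallay,
Joly and Raugel \cite{GJR} estimated this part for diffusion matrices with
radial limits at infinity. They did so by extending to $n\ge2$ the
one-dimensional method of \cite{GR}, replacing the primitive of the solution
by an \emph{antiderivative} which solves an elliptic equation. For
\eqref{pme} there is a similar gap between one and several dimensions, and
the zero-mean dynamics is itself nonlinear. When $n=1$, Kamin and V\'azquez
\cite{KV} proved that compactly supported solutions with zero mass and
nonzero first moment converge to the explicit \emph{dipole} of Barenblatt
and Zel'dovich \cite{BZ}; see also \cite{CQW,MH}. Their proof uses the fact
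that the primitive solves the $p$-Laplace equation, which has no counterpart
for $n\ge2$. In several dimensions the dipole was constructed by Hulshof and
V\'azquez \cite{HV}. It is not explicit, and its theory is that of
nonnegative solutions in a half-space, extended by odd reflection. For
$n\ge2$ we have found in the literature neither a rate of convergence, nor a
convergence result in which the interface between the two signs is free to
move and bend. We prove both here, for all $m>1$.

Let $X_R$ be the space of all $u_0\in L^1(\R^n)$ which vanish outside the
ball $B_R$ and satisfy $\int u_0\dd x=0$. For such data the \emph{moment}
$b=\int x\,u(x,t)\dd x\in\R^n$ is conserved. It is also invariant under the
scaling symmetry
\begin{equation}\label{scaling}
  u^\lambda(x,t)=\lambda^{n+1}u(\lambda x,\lambda^{1/\beta}t)\,,\qquad
  \hbox{where}\quad \frac1\beta=(n+1)m-(n-1)>2\,.
\end{equation}
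We set $\alpha=(n+1)\beta$. We denote by $Kf$ the Newtonian potential of $f$
(logarithmic if $n=2$), so that $-\Delta Kf=f$, and by $s_n$ the area of the
unit sphere. Let $\cS_b$ be the set of solutions $U$ of \eqref{pme} on
$\R^n\times(0,\infty)$ such that, for some $C>0$ and all $t>0$,
\begin{equation}\label{Sb}
  |U(\cdot,t)|\le Ct^{-\alpha}\,,\qquad\hbox{and}\qquad
  U(x,t)=0\,,\quad KU(x,t)=\frac{b\cdot x}{s_n|x|^n}
  \quad\hbox{for }|x|\ge Ct^\beta\,.
\end{equation}
These are solutions issued from $-b\cdot\nabla\delta_0$. The following
description of the dipole is essentially due to \cite{HV}; we include a
short proof.

\begin{prop}\label{dipole}
For every $b\neq0$ there is a unique $U_b\in\cS_b$ which is odd with respect
to the hyperplane $\{b\cdot x=0\}$ and nonnegative in $\{b\cdot x>0\}$. It
is invariant under the scaling \eqref{scaling} and under all orthogonal maps
fixing $b$.
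\end{prop}

In particular $\|U_b(t)\|_{L^1}$ is a multiple of $t^{-\beta}$. Our first
main result is the following.

\begin{thm}\label{main1}{\em (Stability of the dipole)}\\
Let $m>1$, $n\ge2$, $b\ne0$, and let $R$ be such that $U_b(1)\in X_R$. There
exist $\epsilon,C>0$ such that, if $u_0\in X_R$ has moment $b$ and
$\|u_0-U_b(1)\|_{L^\infty}\le\epsilon$, the solution of \eqref{pme} with
initial data $u_0$ satisfies
\[
  \|u(t)-U_b(1+t)\|_{L^1}\,\le\,C\,\|u_0-U_b(1)\|_{L^\infty}\,(1+t)^{-2\beta}\,,
  \qquad t\ge0\,.
\]
\end{thm}

The second one concerns data which may be far from any dipole.

\begin{thm}\label{main2}{\em (Asymptotics for large data)}\\
Let $m>1$, $n\ge2$, and let $\bar u$ be a solution of \eqref{pme} with
initial data $\bar u_0\in X_R$ and moment $\bar b\ne0$. Assume that one of
the following conditions holds:

\smallskip\noindent
{\rm (i)} $\bar u_0\circ g=-\bar u_0$ for some isometry $g$ of $\R^n$;

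\noindent
{\rm (ii)} $\liminf_{t\to\infty}t^\beta\|\bar u(t)-U_{\bar b}(t)\|_{L^1}=0$.

\smallskip\noindent
Then there exist $\epsilon,C>0$ such that every $u_0\in X_R$ with
$\|u_0-\bar u_0\|_{L^1}\le\epsilon$ has a moment $b\ne0$, and the
corresponding solution satisfies
\begin{equation}\label{mainconv}
  \|u(t)-U_b(t)\|_{L^1}\le Ct^{-2\beta}\quad\hbox{for } t\ge1\,,\qquad
  \lim_{t\to\infty}t^\alpha\|u(t)-U_b(t)\|_{L^\infty}=0\,.
\end{equation}
\end{thm}

No condition is imposed on the sign pattern of $\bar u_0$. If $g$ is a
reflection, we obtain the asymptotics of the Dirichlet problem in the
half-space $\{x_1>0\}$ for all compactly supported data, of any sign, with
$\int x_1u_0\dd x\neq0$. If $g(x)=-x$, the symmetry does not confine the
interface to any hyperplane. Here is a consequence in which no symmetry
appears at all.

\begin{cor}\label{clouds}
There exists $\epsilon>0$, depending only on $m$ and $n$, with the following
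property. Let $x_+\ne x_-$, and let $f_\pm\ge0$ be integrable functions with
the same positive mass, supported in the balls of center $x_\pm$ and radius
$\epsilon|x_+-x_-|$. Then the solution with initial data $f_+-f_-$ satisfies
\eqref{mainconv} for some $C>0$.
\end{cor}

\begin{rem}\label{sharp}
The rate $t^{-2\beta}$ is optimal, and it is the exact rate for generic data.
Indeed, if $h$ is a harmonic quadratic form, then $\int hu\dd x$ is
conserved, whereas $\int hU_b\dd x=0$ by symmetry. Both solutions are
supported in a ball of radius $Ct^\beta$ (Lemma~\ref{apriori}), so that
$\|u(t)-U_b(t)\|_{L^1}\ge c\,t^{-2\beta}|\int hu_0\dd x|$ for $t\ge1$.
\end{rem}

\begin{rem}\label{open}
We do not prove that \eqref{mainconv} holds for \emph{all} $u_0\in X_R$ with
$b\neq0$. For arbitrary data we show that every limit of $u^\lambda$ as
$\lambda\to\infty$ is axially symmetric about $b$ and monotone in the polar
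angle (Proposition~\ref{symmetry}). By Theorem~\ref{main2}, estimate
\eqref{mainconv} then holds as soon as one of these limits is odd. Whether
this is always so is not decided here.
\end{rem}

To explain the proof, take $b=e_1$ and introduce the self-similar variables
\begin{equation}\label{ssv}
  x=e^\tau y\,,\qquad t=\beta e^{\tau/\beta}\,,\qquad
  u(x,t)=e^{-(n+1)\tau}w(y,\tau)\,.
\end{equation}
With $\Lambda=y\cdot\nabla$, equation \eqref{pme} becomes
\begin{equation}\label{weq}
  \partial_\tau w=\Delta\phi(w)+(\Lambda+n+1)w\,,
\end{equation}
and the dipole becomes a steady state $F$. The function $V=e^\tau K(w-F)$
formally satisfies, to leading order, the equation $\partial_\tau V=LV$, where
\begin{equation}\label{Ldef}
  L=a\Delta+\Lambda+n\,,\qquad a=m|F|^{m-1}\,.
\end{equation}
We have to show that $V$ stays bounded. The dangerous perturbations are even
in $y_1$. They bend the interface, and the reflection arguments used in a
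half-space do not see them. We control them by means of the \emph{axial
flux}
\begin{equation}\label{psidef}
  \psi=\partial_1\phi(F)+y_1F\,,\qquad\hbox{which satisfies}\qquad
  L\psi=-\phi''(F)\,\partial_\rho F\,\partial_\theta F
  \quad\hbox{where }F\ne0\,.
\end{equation}
Here $\rho$ is the distance to the axis and $\theta$ is the polar angle. Two
monotonicity properties of $F$ give $L\psi\le0$, and a separate argument
gives $\psi>0$. The remaining difficulty is that $a$ vanishes on the
interface and on the free boundary, which meet each other. We deal with this
by barriers that require no information on the regularity of the free
boundary.

Potentials have long been used for \eqref{pme} and related equations, see
\cite{Pi,BHV,KM}. We also borrow the homogeneity argument of \cite{BC},
Aleksandrov's reflection method, and the relaxed limits of \cite{BP}. The use
of reflections to obtain asymptotic axial symmetry goes back to work on
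nondegenerate equations such as \cite{SW}. In our situation the strong maximum
principle fails, and an interaction energy takes its place.

Section~\ref{sec2} deals with the limits of $u^\lambda$ and contains the
proof of Proposition~\ref{dipole}. The profile $F$ and the flux $\psi$ are
studied in Section~\ref{sec3}. The key linear estimate is obtained in
Section~\ref{sec4}, and the main results are deduced from it in
Section~\ref{sec5}. Two auxiliary lemmas are proved in Section~\ref{sec6}.

\section{The antiderivative and the limiting solutions}\label{sec2}

\subsection{Basic properties}\label{ssec21}

We use the following classical facts about \eqref{pme}; see \cite{Va}, and
\cite{DB} for b).

\medskip\noindent
a) The equation generates an order preserving contraction semigroup in
$L^1(\R^n)$. The norm $\|u(t)\|_{L^\infty}$ is nonincreasing, and is bounded
for $t>0$ in terms of $t$ and $\|u_0\|_{L^1}$. Comparison also holds in
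half-spaces and quarter-spaces for solutions ordered on the parabolic
boundary. Any two solutions satisfy Kato's inequality
$\partial_t(u_1-u_2)_+\le\Delta(\phi(u_1)-\phi(u_2))_+$ in the sense of
distributions.

\smallskip\noindent
b) Solutions with $|u|\le M$ on $\R^n\times(-1,0]$ have a modulus of
continuity on $\R^n\times[-\frac12,0]$ which depends only on $n,m,M$. They
are smooth where $u\ne0$.

\smallskip\noindent
c) During a time $t$, the support spreads by at most $C(M^{m-1}t)^{1/2}$ if
$\|u_0\|_{L^\infty}\le M$, and by at most $C(M^{m-1}t)^{1/(n(m-1)+2)}$ if
$\|u_0\|_{L^1}\le M$.

\smallskip\noindent
d) A nonnegative solution of the Dirichlet problem in a half-space is a
locally uniform limit of smooth positive solutions.

\medskip
If $u_0\in X_R$, the antiderivative $W=Ku$ is of class $C^1$ for $t>0$,
tends to zero as $|x|\to\infty$, and satisfies
\begin{equation}\label{dual}
  \partial_tW=-\phi(u)=\phi(\Delta W)\,.
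\end{equation}
We call a continuous function \emph{admissible} if its distributional
Laplacian is continuous. Such a function is of class $C^1$. At a local
maximum its Laplacian is nonpositive, since otherwise the spherical means
about that point would be increasing.

\begin{lem}\label{comparison}
Let $W_1,W_2$ be continuous on $\R^n\times[t_0,t_1]$ and tend to zero as
$|x|\to\infty$, uniformly in $t$. Assume that, for $t>t_0$, the functions
$\partial_tW_i$ and $\Delta W_i$ are continuous, with
$\partial_tW_1\le\phi(\Delta W_1)$ and $\partial_tW_2\ge\phi(\Delta W_2)$.
Then $\sup_x(W_1-W_2)_+$ is nonincreasing in $t$. The same is true in a
half-space if both functions vanish on its boundary.
\end{lem}

\begin{proof}
At a positive maximum of $W_1-W_2-\epsilon(t-t_0)$ with $t>t_0$, we would
have both $\Delta W_1\le\Delta W_2$ and $\partial_t(W_1-W_2)\ge\epsilon$.
This is impossible for $\epsilon>0$.
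\end{proof}

The next lemma is proved in Section~\ref{ssec61}.

\begin{lem}\label{apriori}
Given $R,M>0$, there is $C>0$ such that, if $u_0\in X_R$ and
$\|u_0\|_{L^1}\le M$, then $|u(\cdot,t)|\le Ct^{-\alpha}$ and
$\supp u(t)\subset B_{Ct^\beta}$ for all $t\ge1$.
\end{lem}

By this lemma and b), every sequence $\lambda_j\to\infty$ has a subsequence
along which $u^{\lambda_j}$ converges, uniformly and in $L^1$ on compact
intervals of positive times, to a solution $U$. We call $U$ a \emph{limiting
solution}. For $t\ge1$ and $|x|\ge 2Ct^\beta$, equation \eqref{dual} gives
$W(x,t)=W(x,1)=b\cdot x/(s_n|x|^n)+O(|x|^{-n})$. Hence $U\in\cS_b$.

\subsection{Symmetry of the limiting solutions}\label{ssec22}

For a unit vector $e$, let $\sigma_e$ be the reflection in the hyperplane
$e^\perp$.

\begin{prop}\label{symmetry}
Let $u_0\in X_R$ have moment $b$, and let $U$ be a limiting solution. If
$e\cdot b\ge0$, then $U(x,t)\ge U(\sigma_ex,t)$ whenever $x\cdot e\ge0$. In
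particular, $U$ is invariant under all orthogonal maps fixing $b$.
\end{prop}

\begin{proof}
Let $H=\{x\cdot e>0\}$. For any compactly supported solution $u$, set
$z=u-u\circ\sigma_e$ and $q=\phi(u)-\phi(u\circ\sigma_e)$. These functions
are continuous, have the same sign, and vanish on $\partial H$. Given
$0<t_1<t_2$, let $Q_\pm=\int_{t_1}^{t_2}q_\pm\dd t$. By Kato's inequality,
\[
  \mu\,:=\,\Delta Q_\pm-z_\pm(t_2)+z_\pm(t_1)
\]
is a nonnegative measure in $H$, which is the same for both signs. We test it
against $f_\epsilon(x\cdot e)$, where $f_\epsilon$ is smooth, vanishes on
$[0,\epsilon]$, and $f_\epsilon''\ge0$ is supported in $[\epsilon,2\epsilon]$
with integral one. As $Q_+$ is continuous and vanishes on $\partial H$, the
limit $\epsilon\to0$ gives
\[
  \int_H(x\cdot e)\dd\mu=I(t_1)-I(t_2)\,,\qquad\hbox{where}\quad
  I(t)=\int_H(x\cdot e)\,z_+(x,t)\dd x\,.
\]
Thus $I$ is nonincreasing and has a limit as $t\to\infty$. For $u^\lambda$
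the corresponding quantity is $I(\lambda^{1/\beta}t)$, so it is constant for
the limiting solution $U$.

From now on $z$ and $q$ refer to $U$, so that $\mu=0$ for all $t_1,t_2$. Let
$K_H$ be the Dirichlet Green operator of $H$. The function
$Q_\pm+K_H(z_\pm(t_2)-z_\pm(t_1))$ is harmonic in $H$ and vanishes on
$\partial H$ and at infinity. It is therefore zero, which means that
$\partial_tK_Hz_\pm=-q_\pm$. Consider the interaction energy
$\cE(t)=\int_Hz_+K_Hz_-\dd x$. Since $K_H$ is symmetric and
$z_+q_-=z_-q_+=0$, we have
\[
  \cE(t+h)-\cE(t)=-\int_t^{t+h}\!\!\int_H
  \bigl(z_+(t+h)\,q_-(s)+z_-(t)\,q_+(s)\bigr)\dd x\dd s=o(h)\,.
\]
So $\cE$ is constant. On the other hand, \eqref{Sb} and scaling give
$\cE(t)\le Ct^{-2\alpha+(n+2)\beta}=Ct^{-n\beta}$. Hence $\cE\equiv0$. As the
Green function is positive, one of the functions $z_\pm(t)$ vanishes
identically in $H$, for each $t$. Finally $\int_H(x\cdot e)z\dd x=b\cdot
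e\ge0$, so that $z_-(t)=0$ in all cases.

The last assertion follows by using both $e$ and $-e$ when $e\perp b$.
\end{proof}

\noindent{\bf Proof of Proposition~\ref{dipole}.}
By rotation and by the symmetry $u\mapsto\kappa u(x,\kappa^{m-1}t)$, we may
assume $b=e_1$. Take any $u_0\in X_R$ which is odd in $x_1$ and has moment
$e_1$. Its limiting solutions are odd, and Proposition~\ref{symmetry} with
$e=e_1$ shows that they are nonnegative in $H=\{x_1>0\}$. This proves
existence.

For uniqueness we argue as in \cite{Pi}. Let $U,U'$ be two such solutions,
let $W,W'$ be their antiderivatives, and put $W^0=x_1/(s_n|x|^n)$. By
\eqref{Sb} and \eqref{dual} we have $W'\le W^0$ in $H$. Given $\epsilon>0$,
we also have $W'(\cdot,\epsilon)\le C_\epsilon x_1$ in $H$. The function
$W(\cdot,s)$ is superharmonic in $H$, vanishes on $\partial H$, and equals
$W^0$ for $|x|\ge\ell:=Cs^\beta$. It is thus at least $x_1/(s_n\ell^n)$ in
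$H\cap B_\ell$. Hence $W(\cdot,s)\ge W'(\cdot,\epsilon)$ in $H$ for small
$s$, and Lemma~\ref{comparison} gives $W(\cdot,t+s)\ge W'(\cdot,t+\epsilon)$
in $H$ for all $t>0$. Letting $s\to0$, then $\epsilon\to0$, and exchanging the
two solutions, we find $W=W'$. The invariance properties follow from
uniqueness. \hfill$\Box$

\begin{cor}\label{odd}
In Theorem~\ref{main2}, condition {\rm (i)} implies that
$\bar u^\lambda\to U_{\bar b}$ as $\lambda\to\infty$, and hence implies
condition {\rm (ii)}.
\end{cor}

\begin{proof}
Let $Q$ be the linear part of $g$, and let $e=\bar b/|\bar b|$. Every limiting
solution satisfies $U\circ Q=-U$, which forces $Q\bar b=-\bar b$. Then
$Q\sigma_e$ fixes $\bar b$, so that $U=U\circ Q\sigma_e=-U\circ\sigma_e$ by
Proposition~\ref{symmetry}. The same proposition now gives $U\ge0$ for
$x\cdot e>0$. Thus $U=U_{\bar b}$.
\end{proof}

\section{The dipole in self-similar variables}\label{sec3}

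In this section and the next we take $b=e_1$. We write $y=(y_1,y')$, $r=|y|$,
$y_1=r\cos\theta$, $\rho=|y'|=r\sin\theta$, and $H=\{y_1>0\}$. Let $F$ be the
profile of $U_{e_1}$ in the variables \eqref{ssv}, and set $p=\phi(F)$,
$a=\phi'(F)$, $W_*=KF$. By \eqref{weq} and \eqref{dual},
\begin{equation}\label{Feq}
  \Delta p+(\Lambda+n+1)F=0\,,\qquad p=(\Lambda+n-1)W_*\,.
\end{equation}

\subsection{Monotonicity and the positivity set}\label{ssec31}

\begin{lem}\label{mono}
In the half-space $H$, the profile $F$ is nonincreasing in $\theta$ for fixed
$r$, and nonincreasing in $\rho$ for fixed $y_1$. Moreover
\begin{equation}\label{BC}
  p(\lambda y)\,\ge\,\lambda^{2m/(m-1)}\,p(y)\,,\qquad y\in H\,,\quad
  0<\lambda\le1\,.
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from Proposition~\ref{symmetry}. For the second
one, fix a unit vector $e\perp e_1$ and $d>0$, and compare $U_{e_1}$ with its
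reflection in $\{x\cdot e=d\}$ on the quarter-space $\{x_1>0,\ x\cdot e>d\}$.
They agree on the lateral boundary, and $U_{e_1}$ vanishes in the
quarter-space for small $t$. So $U_{e_1}$ lies below its reflection for all
$d>0$, which is the claim.

Finally, let $u_0$ be odd, nonnegative in $H$, with moment $e_1$, and let
$0<\kappa\le1$. The solutions issued from $\kappa u_0$ and $u_0$ are ordered
in $H$, hence $U_{\kappa e_1}\le U_{e_1}$ there by Corollary~\ref{odd}. By
uniqueness $U_{\kappa e_1}(x,t)=\lambda^{2/(m-1)}U_{e_1}(x/\lambda,t)$ if
$\kappa=\lambda^{n+1+2/(m-1)}$. This gives \eqref{BC}.
\end{proof}

We integrate the second equation in \eqref{Feq} along rays. For $y\ne0$ and
$0<\lambda<1$, this yields
\begin{align}
  P(y)&:=\frac{y_1}{s_nr^n}-W_*(y)=\int_1^\infty s^{n-2}p(sy)\dd s\,,\nonumber\\
  \Phi_\lambda(y)&:=W_*(y)-\lambda^{n-1}W_*(\lambda y)
  =\lambda^{n-1}P(\lambda y)-P(y)=\int_\lambda^1s^{n-2}p(sy)\dd s\,.\label{Phi}
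\end{align}
By \eqref{BC} we have $p\le C\Phi_{1/2}$ in $H$. As $W_*$ is odd and
Lipschitz, it follows that
\begin{equation}\label{pupper}
  |p(y)|\le C|y_1|\,,\qquad y\in\R^n\,.
\end{equation}
Similarly, \eqref{BC} and the compactness of the support give $P\le Cp$ in
$H$, outside any fixed neighborhood of the origin.

The function $\partial_1P(0,y')$ is continuous and nonincreasing in $\rho>0$,
by Lemma~\ref{mono}. It tends to $+\infty$ as $\rho\to0$ and vanishes for
large $\rho$. Let $\rho_*$ be its first zero, and define
\[
  \Gamma=\{y_1=0,\ \rho<\rho_*\}\,,\qquad \Omega^\pm=\{\pm F>0\}\,,\qquad
  \Omega=\Omega^+\cup\Gamma\cup\Omega^-\,.
\]
If $0<\rho_0<\rho_*$, then $p\ge cP\ge c'y_1$ for $\rho=\rho_0$ and small
$y_1>0$. By monotonicity the bound $p\ge c'y_1$ extends to $\rho\le\rho_0$.
Therefore $\Omega$ is open, and
\begin{equation}\label{nondeg}
  |p|\ge c|y_1|\,,\qquad a\ge c|y_1|^{1-1/m}\,,\qquad
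  \hbox{on every compact subset of }\Omega\,.
\end{equation}
Monotonicity in $\theta$ shows that $\Omega$ contains the open ball
$B_{\rho_*}$. Together with \eqref{BC}, this implies that $\Omega^+$ and
$\Omega^-$ are connected.

\subsection{The axial flux}\label{ssec32}

Let $\psi=\partial_1p+y_1F$, which is smooth in $\Omega^\pm$ and even in
$y_1$. The following lemma is proved in Section~\ref{ssec62}.

\begin{lem}\label{regularity}
The function $\psi$ extends to a $C^1$ function in $\Omega$, which is positive
on $\Gamma$.
\end{lem}

\begin{prop}\label{flux}
We have $\psi>0$ in $\Omega$. In each of the sets $\Omega^\pm$, we have
$L\psi\le0$ and $L\psi\not\equiv0$.
\end{prop}

\begin{proof}
By symmetry it suffices to work in $\Omega^+$.

\smallskip\noindent{\bf Step 1.} ({\em The identity})
From \eqref{Feq} we get
\begin{align*}
  \Delta\psi&=y_1\Delta F-(\Lambda+n)\partial_1F\,,\\
  a\Delta F&=-(\Lambda+n+1)F-\phi''(F)|\nabla F|^2\,,\\
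  (\Lambda+n)\psi&=a(\Lambda+n)\partial_1F+\phi''(F)\,\Lambda F\,\partial_1F
  +y_1(\Lambda+n+1)F\,.
\end{align*}
Since $\partial_\theta=y_1\partial_\rho-\rho\partial_1$, we deduce
\[
  L\psi=-\phi''(F)\bigl(y_1|\nabla F|^2-\Lambda F\,\partial_1F\bigr)
  =-\phi''(F)\,\partial_\rho F\,\partial_\theta F\,.
\]
This is nonpositive by Lemma~\ref{mono}. Near a point of
$\Gamma\setminus\{0\}$ we have $\partial_1p>0$ by Lemma~\ref{regularity},
hence $\partial_\theta F<0$. If $L\psi\equiv0$, then $\rho\partial_\rho F$
vanishes on an open set. But $F$ is real analytic in the connected set
$\Omega^+$, where it solves an analytic elliptic equation. So
$\rho\partial_\rho F\equiv0$ in $\Omega^+$, which is impossible for a
continuous function with compact support.

\smallskip\noindent{\bf Step 2.} ({\em The pressure})
Let $\pi=a/(m-1)$ in $\overline H$. In $\Omega^+$ we have
$\psi=F(\partial_1\pi+y_1)$ and
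\begin{equation}\label{pieq}
  a(\Delta\pi+n+1)+|\nabla\pi|^2+\Lambda\pi=0\,.
\end{equation}
If a $C^2$ function $\zeta$ touches $\pi$ from below at a point $\bar y\in H$,
then
\begin{equation}\label{pivisc}
  a(\Delta\zeta+n+1)+|\nabla\zeta|^2+\Lambda\zeta\le0\qquad\hbox{at }\bar y\,,
\end{equation}
even when $\pi(\bar y)=0$. Indeed, by d) in Section~\ref{ssec21}, $\pi$ is a
locally uniform limit of smooth positive solutions of
$\partial_\tau\pi_k=(m-1)\pi_k(\Delta\pi_k+n+1)+|\nabla\pi_k|^2+\Lambda\pi_k$.
The function $\pi_k-\zeta+|y-\bar y|^4+\tau^2$ has local minima at points
converging to $(\bar y,0)$. Evaluating the equation at these points and
letting $k\to\infty$ gives \eqref{pivisc}.

\smallskip\noindent{\bf Step 3.} ({\em Positivity})
Fix $c>1$. We claim that $\pi+cy_1^2/2$ is nondecreasing in $y_1\ge0$. If
not, the function
\[
  \pi(y)+\tfrac c2y_1^2-\pi(y+he_1)-\tfrac c2(y_1+h)^2\,,\qquad
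  y\in\overline H\,,\quad h\ge0\,,
\]
has a positive maximum $\Theta$ at some point $(y,h)$. Put $\bar y=y+he_1$.
Then $h>0$ and $a(y)>a(\bar y)\ge0$, so $y\in\Omega^+$. Varying $y_1$ with
$\bar y$ fixed, we find $\partial_1\pi(y)=-cy_1$. Varying $y$ with $h$ fixed,
we see that
\[
  \zeta(x)=\pi(x-he_1)+\tfrac c2(x_1-h)^2-\tfrac c2x_1^2-\Theta
\]
touches $\pi$ from below at $\bar y$. Set $N=\Delta\pi(y)+n+1$ and
$B=\partial_\rho\pi(y)\,(\partial_\rho\pi(y)+\rho)$, with $B=0$ if $\rho=0$.
Then \eqref{pieq} and \eqref{pivisc} read
\begin{equation}\label{twopoint}
  a(y)N+c(c-1)y_1^2+B=0\,,\qquad a(\bar y)N+c(c-1)\bar y_1^2+B\le0\,.
\end{equation}
The inequality $\partial_\theta\pi\le0$ gives
$y_1\partial_\rho\pi\le\rho\,\partial_1\pi=-c\rho y_1$ at $y$, so that
$B\ge0$. The first relation in \eqref{twopoint} then shows that $N<0$. As
$a(\bar y)<a(y)$ and $\bar y_1>y_1$, it contradicts the second one.

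Letting $c\to1$ in the claim, we obtain $\psi\ge0$ in $\Omega^+$. Finally
$a\Delta\psi+\Lambda\psi\le-n\psi\le0$ and $\psi>0$ near $\Gamma$, so that
$\psi>0$ in $\Omega^+$ by the strong maximum principle.
\end{proof}

\begin{rem}
If $n=1$, or for the heat equation, the same formula gives $L\psi=0$. In
these two cases $\psi$ is, respectively, the translation mode and the
Gaussian. Proposition~\ref{flux} says that the combined effect of the
nonlinearity and of the transverse directions is stabilizing.
\end{rem}

\section{Long-time estimates in the linear case}\label{sec4}

The estimate of this section holds for all coefficients close to $a$. This
will spare us from having to justify a linearization at the free boundary.

\begin{prop}\label{linear}
Given $R>0$, there exist $\delta,C>0$ with the following property. Let
$\tau_0<\tau_1$, and let $\tilde a$ be a function on
$\R^n\times[\tau_0,\tau_1]$ such that
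\begin{equation}\label{atilde}
  |\tilde a-a|\le\delta\,,\qquad \tilde a\ge\frac a{2m}\,.
\end{equation}
Let $V$ be a bounded solution of
$\partial_\tau V=\tilde a\Delta V+(\Lambda+n)V$ on that set, with $V$,
$\nabla V$, $\Delta V$ and $\partial_\tau V$ continuous. Then
\[
  \sup|V|\,\le\,C\sup\bigl\{|V(y,\tau)|\,;\ \tau=\tau_0\hbox{ or }|y|\ge R\bigr\}\,.
\]
\end{prop}

The proof, by contradiction, occupies the rest of the section.

\subsection{Reduction to a stationary problem}\label{ssec41}

If the proposition fails, there are solutions $V_j$, with coefficients
$\tilde a_j$ satisfying \eqref{atilde} for some $\delta_j\to0$, such that
$\sup|V_j|=1$ while the supremum in the right-hand side tends to zero. The
time intervals may depend on $j$. Define
\[
  v(y)=\limsup_{j\to\infty,\ x\to y}\ \max_\tau|V_j(x,\tau)|\,.
\]
This function is upper semicontinuous and nonnegative, it vanishes for
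$|y|>R$, and $\max v=1$. We fix $s=1/(2m)$.

\begin{lem}\label{visc}
{\rm (i)} If $\eta$ is admissible near $y_0$ and $v-\eta$ has a local maximum
at $y_0$, then $a\Delta\eta+\Lambda\eta+nv\ge0$ at $y_0$.

\noindent{\rm (ii)} If $\eta=\eta_0-\kappa|y_1|^{1+s}$ with $\eta_0\in C^2$
and $\kappa>0$, then $v-\eta$ has no local maximum on $\Gamma$.
\end{lem}

\begin{proof}
Suppose that $v-\eta$ has a local maximum at $y_0$. If $v(y_0)=0$, then
$\eta$ has a local minimum there. This gives (i), and is impossible in case
(ii). Assume therefore that $v(y_0)>0$. Adding $|y-y_0|^4$ to $\eta$, we make
the maximum strict on a small closed ball. Along a subsequence, the maximum
of $|V_j|-\eta$ over this ball and all times is then attained at a point
$(y_j,\tau_j)$ with $y_j\to y_0$ and $|V_j(y_j,\tau_j)|\to v(y_0)$. For large
$j$, $\tau_j$ is not the initial time. Changing the sign of $V_j$ if
necessary, we have $V_j>0$, $\partial_\tau V_j\ge0$ and
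$\nabla V_j=\nabla\eta$ at this point. If $\eta$ is admissible near $y_j$, we
also have $\Delta V_j\le\Delta\eta$ there, hence
\begin{equation}\label{contact}
  0\le\tilde a_j\Delta\eta+\Lambda\eta+nV_j\qquad\hbox{at }(y_j,\tau_j)\,.
\end{equation}
Letting $j\to\infty$ proves (i).

In case (ii), the point $y_j$ cannot lie on $\Gamma$. Indeed $\Delta V_j$ is
locally bounded and $\Delta|y_1|^{1+s}=s(1+s)|y_1|^{s-1}$, so that $V_j-\eta$
is strictly subharmonic near $\Gamma$. Thus \eqref{contact} holds again. But
\eqref{atilde} and \eqref{nondeg} give
$\tilde a_j\Delta\eta\le-c|y_1|^{s-1/m}$ near $y_0$, and this tends to
$-\infty$ along the sequence $y_j$. This is a contradiction.
\end{proof}

Part (ii) expresses that diffusion takes place across $\Gamma$, although $a$
vanishes there. We shall use several times the function
\begin{equation}\label{chi}
  \chi=r^{-n-1}\,,\qquad\hbox{for which}\qquad
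  L\chi=\Bigl(\frac{3(n+1)a}{r^2}-1\Bigr)\chi\,.
\end{equation}

\subsection{Barriers at the free boundary}\label{ssec42}

\begin{lem}\label{outside}
The function $v$ vanishes outside $\Omega$.
\end{lem}

\begin{proof}
{\bf Step 1.} ({\em An admissible substitute for $|p|$})
Let $\Phi_\lambda$ be given by \eqref{Phi}. In $H$, the convexity of $\phi$
on $[0,\infty)$ and \eqref{Feq} give
\begin{align*}
  a\Delta\Phi_\lambda&=\phi'(F)\bigl(\lambda^{n+1}F(\lambda y)-F(y)\bigr)
  \le\lambda^{(n+1)m}p(\lambda y)-p(y)\,,\\
  (\Lambda+n-1)\Phi_\lambda&=p(y)-\lambda^{n-1}p(\lambda y)\,.
\end{align*}
Moreover $0\le\Phi_\lambda\le(1-\lambda)\lambda^{-2m/(m-1)}p(\lambda y)$ by
\eqref{BC}. Therefore
\[
  \frac{L\Phi_\lambda}{1-\lambda}\le\Bigl(\lambda^{-2m/(m-1)}
  -\frac{\lambda^{n-1}-\lambda^{(n+1)m}}{1-\lambda}\Bigr)p(\lambda y)
  \qquad\hbox{in }H\,.
\]
The factor in parentheses tends to $1-1/\beta<-1$ as $\lambda\to1$. Set
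$\Phi=|\Phi_\lambda|/(1-\lambda)$ and $\nu(y)=(4y_1^2+\rho^2)^{1/2}$. On the
set $\{y_1=0,\ \rho\ge\rho_*/\lambda\}$ the functions $\Phi_\lambda$,
$\nabla\Phi_\lambda$ and $\Delta\Phi_\lambda$ all vanish, by oddness and by
the definition of $\rho_*$. So $\Phi$ is admissible in
$\{\nu>\rho_*/\lambda\}$. Using \eqref{BC} once more, we obtain in that set
\begin{equation}\label{LPhi}
  L\Phi\le-\tfrac12|p|\,,\qquad\hbox{for $\lambda$ close to $1$}\,.
\end{equation}
Note that $\Phi\to|p|$ pointwise as $\lambda\to1$.

\smallskip\noindent{\bf Step 2.} ({\em Away from the edge of $\Gamma$})
Let $\rho_*<r_1<r_2\le2r_1$, let $d=(r_2-\nu)_+$, and choose an integer
$k\ge n+1$ with $k-1\ge m/(m-1)$. Since $\nu$ is convex, $|\nabla\nu|\le2$
and $\Lambda\nu=\nu$, we have on $\{\nu\ge r_1\}$
\[
  L(d^k)\le d^{k-2}(4k^2a-r_1d)\le Ca^{k-1}\le C|p|\,,\qquad
  L\chi\le-\tfrac12\chi+C|p|\,.
\]
Consider $\Psi=(r_2-r_1)^{-k}d^k+B\Phi+\epsilon\chi$, where $0<\epsilon\le1$
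and $\lambda>\rho_*/r_1$ is close to $1$. By \eqref{LPhi} we can fix $B$,
independently of $\epsilon$ and $\lambda$, so that $L\Psi<0$ on
$\{\nu\ge r_1\}$. Also $\Psi>0$, and $\Psi\ge1\ge v$ on $\{\nu=r_1\}$. If the
maximum $\kappa$ of $v/\Psi$ on $\{\nu\ge r_1\}$ were larger than $1$,
Lemma~\ref{visc}(i) with $\eta=\kappa\Psi$ would give $L\Psi\ge0$ at some
point. Hence $v\le\Psi$. Letting $\epsilon\to0$ and $\lambda\to1$, we find
that for every $r_2>\rho_*$ there is a constant $B$ such that
\begin{equation}\label{vp}
  v\le B|p|\qquad\hbox{on }\{\nu\ge r_2\}\,.
\end{equation}
Let $E=\{y_1=0,\ \rho=\rho_*\}$ be the edge of $\Gamma$. The set
$\{\nu\le\rho_*\}\setminus E$ is contained in $B_{\rho_*}\subset\Omega$. So it
only remains to prove that $v=0$ on $E$.

\smallskip\noindent{\bf Step 3.} ({\em The edge})
For $\ell>\rho_*$, let $\zeta=\ell^2-r^2+2i\ell y_1$ and
$h_\ell=\mathop{\rm Re}\zeta^{1/2}$, with the principal square root. The
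function $h_\ell$ is continuous, vanishes on the slit
$S_\ell=\{y_1=0,\ r\ge\ell\}$, and is smooth and positive elsewhere. From the
relations $\nabla\zeta\cdot\nabla\zeta=-4\zeta$, $\Delta\zeta=-2n$ and
$\Lambda\zeta=\zeta-\ell^2-r^2$, we get
\[
  \Delta h_\ell=-\frac{n-1}{|\zeta|}\,h_\ell\,,\qquad
  \Lambda h_\ell=\frac12\Bigl(1-\frac{\ell^2+r^2}{|\zeta|}\Bigr)h_\ell\,.
\]
Let $\cN$ be the set of points at distance less than $d_0$ from $E$. If $d_0$
is small and $\ell<\rho_*+d_0$, then $a$ and $|\zeta|$ are small in $\cN$. So
$L\chi<0$ in $\cN$, and $Lh_\ell\le0$ in $\cN\setminus S_\ell$.

We claim that $v\le Ah_\ell$ on $\partial\cN$, with $A$ independent of
$\ell$. We have $h_\ell\ge\ell|y_1|/|\zeta|^{1/2}\ge c|y_1|$ and
$h_\ell\ge(\rho_*^2-r^2)_+^{1/2}$. On the part of $\partial\cN$ where
$\rho\ge\rho_*+d_0/2$, the claim thus follows from \eqref{vp} and
\eqref{pupper}. On the remaining part we have either $|y_1|\ge d_0/2$ or
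$r\le\rho_*-d_0/4$, so that $h_\ell$ is bounded from below.

By \eqref{vp} we also have $v=0$ on $S_\ell$. If the maximum $\kappa$ of
$(v-Ah_\ell)/\chi$ on $\overline\cN$ were positive, it would be attained in
$\cN\setminus S_\ell$, contradicting Lemma~\ref{visc}(i) with
$\eta=Ah_\ell+\kappa\chi$. Therefore $v\le Ah_\ell=A(\ell^2-\rho_*^2)^{1/2}$
on $E$, and we let $\ell\to\rho_*$.
\end{proof}

\subsection{A strong maximum principle across the interface}\label{ssec43}

\begin{lem}\label{strong}
Let $\cO\subset\Omega$ be open. Assume that $\Psi\in C^1(\cO)$ satisfies
$v\le\Psi$ in $\cO$, and that $\Psi$ is smooth with $L\Psi\le0$ in
$\cO\setminus\Gamma$. If $L\Psi\not\equiv0$ in each component of
$\cO\setminus\Gamma$, then $v<\Psi$ in $\cO$.
\end{lem}

\begin{proof}
The function $\omega=\Psi-v$ is nonnegative and lower semicontinuous. By
Lemma~\ref{visc}(i), $\omega-g$ has no local minimum in $\cO\setminus\Gamma$
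at which $g$ is smooth and $\Delta g+a^{-1}\Lambda g>0$. This is all that is
used in Hopf's proof of the strong maximum principle. So in each component of
$\cO\setminus\Gamma$ we have either $\omega>0$ or $\omega\equiv0$. In the
second case Lemma~\ref{visc}(i) would give $L\Psi\equiv0$ there. Thus
$\omega>0$ in $\cO\setminus\Gamma$.

Fix $y_0\in\cO\cap\Gamma$. Consider a ball of small fixed radius which is
tangent to $\Gamma$ at a point near $y_0$. Inside this ball, let $d\le|y_1|$
be the distance to its boundary, and let $g=d+d^{1+s}$. By \eqref{nondeg},
and because $s<1/m$,
\[
  \Delta g+a^{-1}\Lambda g\,\ge\,s\,d^{s-1}-Cd^{1/m-1}>0\qquad
  \hbox{for }0<d\le d_1\,,
\]
if $d_1$ is small. On the sphere $\{d=d_1\}$, $\omega$ has a positive lower
bound which is uniform with respect to the point of tangency. Comparing
$\omega$ with a small multiple of $g$ in the shell, we find $\kappa>0$ such
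that $\omega\ge2\kappa|y_1|$ near $y_0$.

Suppose that $\omega(y_0)=0$. Let $\Psi_0$ be the affine function tangent to
$\Psi$ at $y_0$. On the cylinder $Z=\{|y_1|\le h,\ |y'-y_0'|\le h\}$, set
\[
  \eta=\Psi_0+\frac{\kappa s}{4nh}\,|y'-y_0'|^2-\kappa h^{-s}|y_1|^{1+s}\,.
\]
Then $v-\eta$ vanishes at $y_0$, and as $h\to0$ we have in $Z$
\[
  v-\eta\le-\kappa|y_1|-\frac{\kappa s}{4nh}\,|y'-y_0'|^2+o(h)\,.
\]
For small $h$, the maximum of $v-\eta$ is thus attained in the interior of
$Z$. By Lemma~\ref{visc}(ii) this happens at a point where $y_1\ne0$. At such
a point $\Delta\eta\le-\frac12\kappa s\,h^{-s}|y_1|^{s-1}$, so that
\eqref{nondeg} gives
$a\Delta\eta\le-ch^{-s}|y_1|^{s-1/m}\le-ch^{-1/m}$. As $\nabla\eta$ is bounded
independently of $h$, this contradicts Lemma~\ref{visc}(i) when $h$ is small.
\end{proof}

\subsection{End of the proof of Proposition~\ref{linear}}\label{ssec44}

The set $\cK=\{3(n+1)a\ge r^2\}$ is a compact subset of $\Omega$ which
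contains the origin, and $L\chi<0$ outside $\cK$ by \eqref{chi}. Since $\psi$
is continuous and positive in $\Omega$, we can define
\[
  \kappa=\max_\cK\frac v\psi\,,\qquad
  \epsilon=\sup_{\Omega\setminus\{0\}}\frac{v-\kappa\psi}\chi\,.
\]
Suppose that $\epsilon>0$. Along a maximizing sequence we have
$1\ge v\ge\epsilon\chi/2$. Any accumulation point is therefore a nonzero
point at which $v>0$, and it belongs to $\Omega$ by Lemma~\ref{outside}. So
the supremum is attained, necessarily in $\Omega\setminus\cK$. This
contradicts Lemma~\ref{strong}, applied to $\Psi=\kappa\psi+\epsilon\chi$ in
$\cO=\Omega\setminus\cK$.

Hence $v\le\kappa\psi$ in $\Omega$. As $\max v=1$ and $v=0$ outside $\Omega$,
we must have $\kappa>0$. By Proposition~\ref{flux}, we can now apply
Lemma~\ref{strong} to $\Psi=\kappa\psi$ in $\cO=\Omega$. It gives
$v<\kappa\psi$ in $\Omega$, which contradicts the definition of $\kappa$.
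\hfill$\Box$

\section{Long-time asymptotics in the nonlinear case}\label{sec5}

We write $\|z\|_*=\|z\|_{L^1}+\|Kz\|_{L^\infty}$.

\begin{prop}\label{nonlinear}
Given $M,R>0$, there exist $\epsilon,C>0$ with the following property. Let
$w$ be a solution of \eqref{weq} for $\tau\ge\tau_0-1$, with moment $e_1$,
such that $|w|\le M$ and $w(\tau)\in X_R$ for all these times. If
$\|w(\tau_0)-F\|_{L^1}\le\epsilon$, then
\[
  \|w(\tau)-F\|_*\le Ce^{-(\tau-\tau_0)}\|w(\tau_0)-F\|_*\,,\qquad\tau\ge\tau_0\,,
\]
and $w(\tau)\to F$ uniformly as $\tau\to\infty$.
\end{prop}

\begin{proof}
We may assume that $\tau_0=0$ and $F\in X_R$. Let $z=w-F$ and $d=\|z(0)\|_*$.
By b) in Section~\ref{ssec21}, the functions $z(\tau)$, $\tau\ge0$, belong to
a set which is compact for the uniform norm and depends only on $M,R$. On
this set, if one of the quantities $\|z\|_{L^1}$, $\|z\|_{L^\infty}$,
$\|Kz\|_{L^\infty}$ tends to zero, so do the other two. In particular $d$ is
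small if $\epsilon$ is, and the last assertion follows from the first one.

\smallskip\noindent{\bf Step 1.} ({\em Decay of the antiderivative})
We have $\phi(w)-\phi(F)=\tilde az$, where
$\tilde a=\int_0^1\phi'(F+\sigma z)\dd\sigma$. The identity
\[
  2\tilde az^2=\bigl(|w|^{m-1}+|F|^{m-1}\bigr)z^2
  +\bigl(|w|^{m-1}-|F|^{m-1}\bigr)(w^2-F^2)
\]
shows that $\tilde a\ge\frac12|F|^{m-1}=a/(2m)$. Let $\delta$ be given by
Proposition~\ref{linear} for the radius $2R$. We set $r_0=\rho_*/2$, and we
decrease $\delta$ so that $16(n+2)\delta\le r_0^2$. There is $\delta_1>0$
such that $\|Kz(\tau)\|_{L^\infty}\le\delta_1$ implies
$|\tilde a(\cdot,\tau)-a|\le\delta$.

By \eqref{dual}, the function $V=e^\tau Kz$ satisfies
$\partial_\tau V=\tilde a\Delta V+(\Lambda+n)V$. For $|y|\ge2R$ this is a
transport equation, so that $V(y,\tau)=e^{n\tau}V(e^\tau y,0)$. As $z(0)$ has
zero mass and zero moment, we have $|V(y,0)|\le Cd\,|y|^{-n}$ in that region.
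Thus $|V|\le Cd$ if $|y|\ge2R$ or $\tau=0$. Proposition~\ref{linear} now
gives a constant $C_1\ge1$ such that
\begin{equation}\label{Kdecay}
  \|Kz(\tau)\|_{L^\infty}\le C_1d\,e^{-\tau}
\end{equation}
on any interval $[0,T]$ on which $\|Kz\|_{L^\infty}\le\delta_1$. If
$\epsilon$ is so small that $C_1d<\delta_1$, then \eqref{Kdecay} holds for
all $\tau\ge0$ by continuity.

\smallskip\noindent{\bf Step 2.} ({\em Energy estimate})
Fix $T>0$ and let $N=\sup_{0\le\tau\le T}e^\tau\|z(\tau)\|_{L^1}$. The energy
$\cE=\int zKz\dd y=\int|\nabla Kz|^2\dd y$ satisfies
$0\le\cE(\tau)\le C_1dNe^{-2\tau}$ on $[0,T]$. In the original variables it
becomes $e^{-n\tau}\cE$. Differentiating the latter by means of \eqref{dual}
and the symmetry of $K$, we find $\cE'=n\cE-2\int\tilde az^2\dd y$. It
follows that
\begin{equation}\label{dissip}
  \int_\tau^{\min(\tau+1,T)}\!\!\int\tilde az^2\dd y\dd\sigma
  \le CdNe^{-2\tau}\,,\qquad 0\le\tau\le T\,.
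\end{equation}

\smallskip\noindent{\bf Step 3.} ({\em Decay in $L^1$})
Let $\zeta=r^4+r_0^4/6$. Kato's inequality gives, in the sense of
distributions,
\[
  \frac{\rm d}{{\rm d}\tau}\int|z|\zeta\dd y+2\int|z|\zeta\dd y
  \le\int|z|\bigl(\tilde a\Delta\zeta-\Lambda\zeta+3\zeta\bigr)\dd y
  =\int|z|\Bigl(4(n+2)\tilde ar^2+\frac{r_0^4}2-r^4\Bigr)\dd y\,.
\]
By our choice of $\delta$, the last integrand is nonpositive outside the set
$\cK'=\{r\le r_0\}\cup\{a\ge\delta\}$. This is a compact subset of $\Omega$,
on which $1/a$ is integrable by \eqref{nondeg}. As $\tilde a\ge a/(2m)$, the
right-hand side is thus at most
$C\int_{\cK'}|z|\dd y\le C(\int\tilde az^2\dd y)^{1/2}$. We integrate in time
and use \eqref{dissip} on successive unit intervals. This gives
$N\le Cd+C(dN)^{1/2}$, hence $N\le Cd$ with $C$ independent of $T$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main1}.}
Let $d=\|u_0-U_b(1)\|_{L^\infty}$. The $L^1$ contraction and
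Lemma~\ref{comparison} give $\|u(t)-U_b(1+t)\|_*\le Cd$ for all $t\ge0$. This
proves the result on bounded time intervals. Now consider the solution
$u(\cdot,t-1)$. We normalize its moment to $e_1$, by a rotation and the
symmetry $u\mapsto\kappa u(x,\kappa^{m-1}t)$, and we pass to the variables
\eqref{ssv}. By Lemma~\ref{apriori}, the resulting function $w$ satisfies
$|w|\le M$ and $w(\tau)\in X_{R'}$ for $\tau\ge\tau_0-1$, where $M,R',\tau_0$
do not depend on $u_0$ as long as $d\le1$. Moreover
$\|w(\tau_0)-F\|_*\le Cd$. If $d$ is small, Proposition~\ref{nonlinear} gives
$\|w(\tau)-F\|_{L^1}\le Cde^{-\tau}$. Returning to the original variables
multiplies the $L^1$ norm by $e^{-\tau}=(t/\beta)^{-\beta}$, which gives the
result. \hfill$\Box$

\medskip\noindent{\bf Proof of Theorem~\ref{main2}.}
By Corollary~\ref{odd} we may assume (ii). For $u_0$ close to $\bar u_0$ in
$X_R$, the moment $b$ is close to $\bar b$. We normalize it to $e_1$ as above,
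using a rotation which depends continuously on $b$, and we pass to the
variables \eqref{ssv}. By Lemma~\ref{apriori}, the resulting solutions $w$
satisfy the bounds of Proposition~\ref{nonlinear} for $t\ge1$, with uniform
constants. Let $\epsilon'$ be the threshold given by that proposition. By
(ii) there is a large $\tau_0$ such that
$\|\bar w(\tau_0)-F\|_{L^1}<\epsilon'/2$. Since $w(\tau_0)$ depends
continuously on $u_0$ in $L^1$, we have $\|w(\tau_0)-F\|_{L^1}\le\epsilon'$
for all $u_0$ in a neighborhood of $\bar u_0$. Proposition~\ref{nonlinear}
then gives \eqref{mainconv}. \hfill$\Box$

\medskip\noindent{\bf Proof of Corollary~\ref{clouds}.}
It suffices to verify condition (ii) of Theorem~\ref{main2}. This condition is
invariant under isometries, time shifts and the scalings of \eqref{pme}. We
can thus assume that $x_\pm=\pm e_1$ and that $f_\pm$ have unit mass. Suppose
that (ii) fails for a sequence $f^j_\pm$ with $\epsilon_j\to0$, and let
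$u^j_\pm$ be the solutions with initial data $f^j_\pm$. By c) in
Section~\ref{ssec21}, their supports stay in the balls of center $\pm e_1$
and radius $1/2$ up to a time $t_1>0$ independent of $j$, for $j$ large. Until
that time $u^j_+-u^j_-$ is the solution with data $f^j_+-f^j_-$. Nonnegative
solutions are determined by their initial measure \cite{Pi}. So, by
compactness, $u^j_\pm(t_1)$ converge in $L^1$ to the Barenblatt solutions of
unit mass centered at $\pm e_1$. Their difference belongs to $X_2$, is odd,
and has moment $2e_1$. Theorem~\ref{main2} therefore applies to
$u^j_+(t_1)-u^j_-(t_1)$ for large $j$, which is a contradiction.
\hfill$\Box$

\section{Appendix}\label{sec6}

\subsection{A priori bounds}\label{ssec61}

We prove Lemma~\ref{apriori}, starting with the construction of a
supersolution of \eqref{dual}. Let
\[
  G=e^{-r^2/2}\,,\qquad T=(1+r^2)^{(1-n)/2}+(1+r^2)^{-n/2}\,,\qquad
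  \Sigma=G+\epsilon T\,,
\]
and set $f=-\Delta\Sigma$, $q=(\Lambda+n-1)\Sigma$. Fix $h$ with
$2e^{-(n+2)/2}<h<e^{-(n-1)/2}$. For small $\epsilon>0$ we claim that
\begin{equation}\label{three}
  q\le f\,,\qquad f\ge-h\,,\qquad\hbox{and}\qquad f\ge h\ \hbox{ wherever }q>0\,.
\end{equation}
When $\epsilon=0$ we have $f=(n-r^2)G$ and $q=(n-1-r^2)G$. Then $f>q$,
$\min f=-2e^{-(n+2)/2}$, and $f\ge e^{-(n-1)/2}$ on $\{q\ge0\}$. So
\eqref{three} holds on any fixed ball if $\epsilon$ is small. It also holds
outside a large ball, because $(\Lambda+n-1)T=-r^{-n}(1+o(1))$ and
$\Delta T=O(r^{-n-1})$ as $r\to\infty$.

Considering separately the cases $f\ge h$, $0\le f<h$ and $-h\le f<0$, we
deduce from \eqref{three} that $q\le h^{1-m}\phi(f)$. This means exactly that
\[
  S(x,t)=h^{-1}(t/\beta)^{-(n-1)\beta}\,\Sigma\bigl(x\,(t/\beta)^{-\beta}\bigr)
\]
satisfies $\partial_tS\ge\phi(\Delta S)$. The same is true of
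$AS(x,\beta+A^{m-1}(t-1))$ for any $A>0$. Since $u(1)$ is bounded, compactly
supported and of zero mass, we have $|W(x,1)|\le C(1+|x|)^{1-n}\le
A\Sigma(x)/h$ for some $A$ depending only on $R,M,n,m$. Applying
Lemma~\ref{comparison} to $\pm W$, we obtain
\begin{equation}\label{Wbound}
  \|W(t)\|_{L^\infty}\le Ct^{-(n-1)\beta}\,,\qquad t\ge1\,.
\end{equation}

Next let $N(t)=\|u(t)\|_{L^\infty}$, and take $t\ge2$ with $N(t)>0$. Suppose
that $N(t/2)\le2^\alpha N(t)$. We rescale $u$ by the amplitude $N(t)$, the
time $t/2$ and the length $\ell=(tN(t)^{m-1}/2)^{1/2}$. Then b) in
Section~\ref{ssec21} shows that $u(t)$ has constant sign, with
$|u(t)|\ge N(t)/2$, on a ball of radius $c\ell$. Comparing $W$ at the center
of this ball with its mean over the boundary, we find
$\|W(t)\|_{L^\infty}\ge c'N(t)\ell^2=c'tN(t)^m/2$. As $1+(n-1)\beta=m\alpha$,
estimate \eqref{Wbound} gives $t^\alpha N(t)\le C$. In the opposite case we
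have $t^\alpha N(t)\le(t/2)^\alpha N(t/2)$. By induction over dyadic
intervals, $t^\alpha N(t)$ is bounded for $t\ge1$.

Finally, by c), the support spreads during the interval $[t,2t]$ by at most
$Ct^{(1-\alpha(m-1))/2}=Ct^\beta$. Summing over dyadic intervals completes the
proof. \hfill$\Box$

\subsection{Regularity at the interface}\label{ssec62}

We prove Lemma~\ref{regularity}. We work in $H$, near a point of $\Gamma$. By
\eqref{pupper} and \eqref{nondeg}, $p$ is comparable to $y_1$ there, and
\begin{equation}\label{peq}
  \Delta p=-a^{-1}\Lambda p-(n+1)F\,,\qquad a^{-1}\le Cy_1^{1/m-1}\,.
\end{equation}
Interior estimates on balls of radius $y_1/2$ show that $\nabla p$ is
bounded. In particular $|\nabla(a^{-1})|\le Cy_1^{1/m-2}$.

We use the following standard consequence of odd reflection and the
Morrey--Campanato estimates: if a Lipschitz function vanishes on $\{y_1=0\}$
and its Laplacian is $O(y_1^{\gamma-1})$ for some $\gamma\in(0,1)$, then it is
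of class $C^{1,\gamma}$ up to that hyperplane. By \eqref{peq}, this applies to
$p$ with $\gamma=1/m$. Now $\Lambda$ is tangent to $\Gamma$, so that
$\Lambda p=0$ on $\Gamma$. Whenever $p\in C^{1,\gamma}$ we thus have
$\Lambda p=O(y_1^\gamma)$, hence $\Delta p=O(1+y_1^{\gamma+1/m-1})$. After
finitely many steps, $p\in C^{1,\gamma}$ for all $\gamma<1$.

Choose $\gamma>1-1/m$. The bounds on $a^{-1}$ and on its gradient then show
that the right-hand side of the equation in \eqref{peq} is H\"older continuous
up to $\Gamma$, where it vanishes. By the Schauder estimates, $p$ is of class
$C^2$ up to $\Gamma$, and $\partial_1^2p=\Delta p=0$ on $\Gamma$. Moreover
$\nabla(y_1F)=Fe_1+y_1a^{-1}\nabla p=O(y_1^{1/m})$. So $\psi$ is of class
$C^1$ up to $\Gamma$, with $\partial_1\psi=0$ there, and its even extension is
of class $C^1$. Finally $\psi=\partial_1p>0$ on $\Gamma$ by \eqref{nondeg}.
\hfill$\Box$

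\end{document}
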